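\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\QGL}{\mathsf{QGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmp}{(\mathsf{mp})}
\newcommand{\rnec}{(\mathsf{nec})}
\newcommand{\rgen}{(\mathsf{gen})}

\title{A Short Proof of Topological Completeness for $\QGL$ with Non-Well-Founded Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P. Razumnyi and D. Shamkanov \cite{RS} proved that the predicate G\"odel--L\"ob calculus $\QGL$, extended by non-well-founded derivations, is sound and complete for scattered spaces with constant domains. We give a short direct proof of this theorem, based on a single transfinite sequence of Henkin sets. For countable signatures, the same argument yields strong global completeness.
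\end{abstract}

\section{Introduction}
\label{s0}

The modal logic $\GL$ axiomatizes the propositional laws of provability in Peano arithmetic \cite{Solovay}. It also has a topological reading, found by H. Simmons \cite{Simmons} and L. Esakia \cite{Esakia}: if $\Diamond$ is the derived set operator, then L\"ob's axiom says that the space is scattered. The predicate calculus $\QGL$ is less well behaved. F. Montagna \cite{Montagna} showed that it is incomplete both arithmetically and with respect to Kripke frames.

D. Shamkanov \cite{Sh20} studied derivations in $\GL$ that may have infinite branches, provided that necessitation recurs along each of them. Recently, P. Razumnyi and D. Shamkanov \cite{RS} proved that the corresponding predicate system $\QGL_\infty$ derives exactly the formulas valid on scattered spaces with constant domains. Their proof, the only earlier one known to us, introduces a non-well-founded sequent calculus and an auxiliary notion of validity. It builds a reduction tree for each valid sequent, verifies the branch condition by gluing countermodels, and translates the result corecursively into the axiomatic calculus.

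In this paper, we obtain the theorem without any of these steps. We choose Henkin sets one after another, subject to two demands. The new set must contain $\Box B$ whenever $B$ lies in all earlier sets, and it must omit some formula that lies in all earlier sets. The first demand turns the sequence into a model, which is scattered because it is well-ordered. The second makes the process stop, and the condition under which it stops directly supplies non-well-founded proofs of all formulas not yet omitted. The soundness proof is shortened as well: one isolated point replaces the nested induction on Cantor--Bendixson rank and local height used in \cite{RS}.

Several ingredients come from earlier work. Lemma \ref{henkin} is the classical lemma of L. Henkin \cite{Henkin}, with variables as witnesses as in H. Rasiowa and R. Sikorski \cite{RaSi}. Such sets serve as worlds in the constant-domain neighborhood models of H. Arl\'o-Costa and E. Pacuit \cite{AP} and of Y. Tanaka \cite{Tanaka}, who also treats an extension of $\QGL$ by an $\omega$-rule. Our topology is modeled on the propositional one of \cite{Sh20}, where the canonical neighborhoods of an ultrafilter are cut down to ultrafilters of smaller rank, the ranks being extracted from a well-founded order on a Magari algebra. Similar neighborhoods are given to the root of the glued model in \cite{RS}. Our contribution is the choice of worlds in Proposition \ref{sequence}, which needs neither algebras nor ranks and accommodates quantifiers with no further work.

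In \S\ref{s1}, we recall the calculus and give a criterion for provability in it. The semantics and soundness are treated in \S\ref{s2}. We construct the sequence of Henkin sets in \S\ref{s3} and turn it into a model in \S\ref{s4}. No result of \cite{RS} is used.

\section{Non-well-founded derivations}
\label{s1}

In this section, we fix the syntax, following \cite{RS}, and prove the one fact about infinite derivations that the completeness proof needs.

A signature is a set of predicate symbols, and $\Var=\{x_0,x_1,\dotsc\}$ is the set of variables. Formulas are generated from $\bot$ and atoms $P(y_0,\dotsc,y_{n-1})$ by $\to$, $\Box$ and $\forall$; we use $\neg$, $\top$ and $\wedge$ as the usual abbreviations. We write $\FV(A)$ for the set of free variables of $A$, and $A[x\mapsto y]$ for the result of substituting $y$ for $x$ in $A$, with bound variables renamed to avoid capture. The calculus $\QGL$ has the axioms
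\begin{itemize}
\item[(i)] all instances of propositional tautologies,
\item[(ii)] $\Box(A\to B)\to(\Box A\to\Box B)$,
\item[(iii)] $\Box(\Box A\to A)\to\Box A$,
\item[(iv)] $\forall x\,A\to A[x\mapsto y]$,
\item[(v)] $\forall x\,(A\to B)\to(A\to\forall x\,B)$ for $x\notin\FV(A)$,
\end{itemize}
and the rules
\[
\mathsf{mp}\;\frac{A\qquad A\to B}{B}\,,\qquad\quad
\mathsf{nec}\;\frac{A}{\Box A}\,,\qquad\quad
\mathsf{gen}\;\frac{A}{\forall x\,A}\,.
\]

We use the following familiar theorems of $\QGL$:
\begin{gather}
\Box\top,\qquad \Box B\wedge\Box C\to\Box(B\wedge C),\qquad \Box B\to\Box(B\wedge\Box B),\label{modal}\\
\forall y\,(B[x\mapsto y])\to\forall x\,B,\quad\text{where $y\notin\FV(\forall x\,B)$.}\label{rename}
\end{gather}
The first two formulas in (\ref{modal}) are provable in any normal modal logic. For the third, put $C=B\wedge\Box B$. From $\Box C\to\Box B$ we get $B\to(\Box C\to C)$, hence $\Box B\to\Box(\Box C\to C)$, and (iii) applies. Formula (\ref{rename}) is the usual renaming of a bound variable. As in classical logic, alphabetic variants are provably equivalent by induction on length, with (iv), (v) and $\rgen$ handling $\forall$, and (ii) and $\rnec$ handling $\Box$.

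An \emph{$\infty$-derivation} is a finite or infinite tree of formulas that follows the three rules and has infinitely many applications of $\rnec$ on each infinite branch. It is an \emph{$\infty$-proof} if its leaves are axioms. We write $\QGL_\infty\vdash A$ when $A$ is the root of an $\infty$-proof.

By a \emph{theory} we mean a set of formulas that contains the theorems of $\QGL$ and is closed under $\rmp$ and $\rgen$. Closure under $\rnec$ is not required. Let $\Th(S)$ be the least theory containing $S$, and let $\Box T=\{\Box B\mid B\in T\}$.

\begin{lem}\label{graft}
If $T\subseteq\Th(\Box T)$, then $\QGL_\infty\vdash A$ for every $A\in T$.
\end{lem}
\begin{proof}
Each $A\in T$ is obtained by finitely many applications of $\rmp$ and $\rgen$ from theorems of $\QGL$ and formulas $\Box B$ with $B\in T$. Hence we can fix a finite derivation $\delta_A$ of $A$ in which every leaf other than an axiom belongs to $T$ and is the premise of an application of $\rnec$.

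Starting from $\delta_A$, replace each such leaf $B$ by a copy of $\delta_B$, do the same with the new leaves, and continue for $\omega$ steps. All leaves of the resulting tree are axioms. An infinite branch visits infinitely many of the finite pieces, and it crosses $\rnec$ each time it passes from one piece to the next.
\end{proof}

\section{Topological semantics}
\label{s2}

We now recall the semantics and show that $\QGL_\infty$ is sound for it.

A topological space $(X,\tau)$, possibly empty, is \emph{scattered} if each nonempty $Y\subseteq X$ has an \emph{isolated point}, that is, a point $w$ with $U\cap Y=\{w\}$ for some open $U$. A \emph{model} $\M=(X,\tau,D,\xi)$ consists of a scattered space of \emph{worlds}, a nonempty domain $D$, and a relation $\xi_w(P)\subseteq D^n$ for each world $w$ and each $n$-ary predicate symbol $P$. An \emph{assignment} is a map $h\colon\Var\to D$, and $h^a_x$ is $h$ modified to send $x$ to $a$. Truth is defined by the classical clauses for $\bot$ and $\to$ together with
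\begin{align*}
\M,w,h\vDash P(y_0,\dotsc,y_{n-1})&\iff (h(y_0),\dotsc,h(y_{n-1}))\in\xi_w(P),\\
\M,w,h\vDash\forall x\,B&\iff \M,w,h^a_x\vDash B\text{ for all }a\in D,\\
\M,w,h\vDash\Box B&\iff \exists U\in\tau\;(w\in U\text{ and }\forall v\in U\setminus\{w\}\;\;\M,v,h\vDash B).
\end{align*}
As usual, the truth of a formula depends only on the values of its free variables, and
\begin{equation}\label{subst}
\M,w,h\vDash B[x\mapsto y]\iff \M,w,h^{h(y)}_x\vDash B.
\end{equation}
We say that a formula \emph{holds at $w$} if it is true at $w$ under all assignments. It is \emph{valid} if it holds at all worlds of all models.

\begin{lem}\label{axioms}
The axioms of $\QGL$ are valid.
\end{lem}
\begin{proof}
Axioms (i), (iv) and (v) are checked as in classical logic, and (ii) is valid because the intersection of two open sets is open. For (iii), fix a model and an assignment, and suppose that $\Box(\Box A\to A)$ is true at $w$ while $\Box A$ is false there. Then $\Box A\to A$ is true at $w$ itself, and so throughout some open set $U\ni w$. Since $\Box A$ is false at $w$, the set $Y$ of points of $U$ at which $A$ is false is nonempty. Take $v$ and an open $V$ with $V\cap Y=\{v\}$. The set $U\cap V$ witnesses that $\Box A$ is true at $v$. As $v\in U$, the formula $A$ is true at $v$, which contradicts $v\in Y$.
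\end{proof}

\begin{prop}[topological soundness]\label{soundness}
Every formula provable in $\QGL_\infty$ is valid.
\end{prop}
\begin{proof}
Fix an $\infty$-proof $\pi$ and a model. Let $Y$ be the set of worlds at which some formula of $\pi$ does not hold. Assume that $Y\neq\emptyset$, and take $w$ and an open $U$ with $U\cap Y=\{w\}$.

All formulas of $\pi$ hold throughout $U\setminus\{w\}$, so every conclusion of $\rnec$ in $\pi$ holds at $w$. The leaves hold at $w$ by Lemma \ref{axioms}, and the rules $\rmp$ and $\rgen$ preserve holding at $w$. Thus any vertex whose formula does not hold at $w$ is a conclusion of $\rmp$ or $\rgen$ and has a child with the same property. Such a vertex exists because $w\in Y$. Climbing from it, we obtain an infinite branch with only finitely many applications of $\rnec$, a contradiction.
\end{proof}

\section{Henkin sets}
\label{s3}

In this section, we choose the worlds of our model. The signature is assumed to be countable, so that there are only countably many formulas.

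A \emph{Henkin set} is a set of formulas $\Gamma$ that contains the theorems of $\QGL$ and satisfies the following conditions:
\begin{itemize}
\item[(H1)] $\bot\notin\Gamma$;
\item[(H2)] $(B\to C)\in\Gamma$ if and only if $B\notin\Gamma$ or $C\in\Gamma$;
\item[(H3)] $\forall x\,B\in\Gamma$ if and only if $B[x\mapsto y]\in\Gamma$ for all $y\in\Var$.
\end{itemize}
In particular, $\Gamma$ is closed under $\rmp$, and it contains $B\wedge C$ exactly when it contains $B$ and $C$.

\begin{lem}\label{henkin}
If $S$ is a theory and $A\notin S$, then some Henkin set includes $S$ and omits $A$.
\end{lem}
\begin{proof}
List all formulas beginning with $\forall$ as $\forall z_0\,B_0,\ \forall z_1\,B_1,\dotsc$, and put
\[
C_0=\neg A,\qquad C_{n+1}=C_n\wedge(B_n[z_n\mapsto y_n]\to\forall z_n\,B_n),
\]
where $y_n$ is a variable that is free neither in $C_n$ nor in $\forall z_n\,B_n$.

We claim that $\neg C_n\notin S$ for all $n$. For $n=0$, this follows from $A\notin S$. If $\neg C_{n+1}\in S$, then by propositional logic $S$ contains
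\[
C_n\to B_n[z_n\mapsto y_n]\qquad\text{and}\qquad C_n\to\neg\forall z_n\,B_n.
\]
Applying $\rgen$ with the variable $y_n$ to the first formula, and then (v) and (\ref{rename}), we get $(C_n\to\forall z_n\,B_n)\in S$. Together with the second formula, this gives $\neg C_n\in S$. The claim follows by induction.

Regard atoms and formulas beginning with $\Box$ or $\forall$ as propositional letters. The set $S$ is closed under tautological consequence, and each $C_{n+1}$ tautologically implies $C_n$. By the claim and propositional compactness, some Boolean valuation satisfies $S\cup\{C_0,C_1,\dotsc\}$. The set $\Gamma$ of all formulas that it satisfies includes $S$, omits $A$, and obeys (H1) and (H2). In (H3), the forward implication follows from (iv), and the converse from the choice of the formulas $C_{n+1}$.
\end{proof}

\begin{prop}\label{sequence}
There are a countable ordinal $\theta$ and Henkin sets $\Gamma_\alpha$, for $\alpha<\theta$, such that
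\begin{itemize}
\item[\textup{(a)}] for each $\alpha<\theta$, if $B\in\Gamma_\beta$ for all $\beta<\alpha$, then $\Box B\in\Gamma_\alpha$;
\item[\textup{(b)}] if $A\in\Gamma_\alpha$ for all $\alpha<\theta$, then $\QGL_\infty\vdash A$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that $\Gamma_\beta$ has been chosen for all $\beta<\alpha$. Let $T_\alpha=\bigcap_{\beta<\alpha}\Gamma_\beta$, where $T_0$ is the set of all formulas. If $T_\alpha\subseteq\Th(\Box T_\alpha)$, we stop and put $\theta=\alpha$. Otherwise, we pick $A_\alpha\in T_\alpha\setminus\Th(\Box T_\alpha)$ and, by Lemma \ref{henkin}, a Henkin set $\Gamma_\alpha\supseteq\Th(\Box T_\alpha)$ that omits $A_\alpha$.

For $\beta<\alpha$, the set $\Gamma_\beta$ contains $A_\alpha$ but not $A_\beta$. So the formulas $A_\alpha$ are pairwise distinct, and the process stops at a countable ordinal $\theta$. Condition (a) says that $\Box T_\alpha\subseteq\Gamma_\alpha$, which holds by construction. Condition (b) is Lemma \ref{graft} applied to $T_\theta$.
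\end{proof}

\section{Topological completeness}
\label{s4}

It remains to see that condition (a) is all that is needed to build a model.

\begin{prop}\label{model}
Let $(\Gamma_\alpha)_{\alpha<\theta}$ be a sequence of Henkin sets satisfying \textup{(a)}. Then there is a model $\M=(\theta,\tau,\Var,\xi)$ such that, for all $\alpha<\theta$ and all formulas $A$,
\begin{equation}\label{truth}
\M,\alpha,\id\vDash A\iff A\in\Gamma_\alpha,
\end{equation}
where $\id$ is the identity assignment.
\end{prop}
\begin{proof}
Put $N(\alpha,C)=\{\beta<\alpha\mid C\in\Gamma_\beta\}$. Let $\tau$ consist of the sets $U\subseteq\theta$ such that
\[
\text{for every $\alpha\in U$, there is a formula $C$ with $\Box C\in\Gamma_\alpha$ and $N(\alpha,C)\subseteq U$.}
\]
This family is clearly closed under unions. It is closed under binary intersections by (\ref{modal}) and the equality $N(\alpha,B\wedge C)=N(\alpha,B)\cap N(\alpha,C)$. Taking $C=\top$, we see that it contains every initial segment of $\theta$, including $\theta$ itself. Thus $\tau$ is a topology. It is scattered, since the least element $\alpha$ of a nonempty set is isolated in that set by the open segment $\{\beta\mid\beta\leqslant\alpha\}$.

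Define $\xi_\alpha(P)=\{(y_0,\dotsc,y_{n-1})\mid P(y_0,\dotsc,y_{n-1})\in\Gamma_\alpha\}$. We prove (\ref{truth}) for all $\alpha$ at once, by induction on the number of connectives and quantifiers in $A$. This number is not changed by substitution of variables.

Case 1. If $A$ is an atom, $\bot$ or an implication, we use the definition of $\xi$, (H1) or (H2), respectively.

Case 2. Let $A=\forall x\,B$. The domain is $\Var$, so by (\ref{subst}) the formula $A$ is true at $\alpha$ under $\id$ exactly when all the formulas $B[x\mapsto y]$ are. By the induction hypothesis and (H3), this is equivalent to $A\in\Gamma_\alpha$.

Case 3. Let $A=\Box B$. In view of the induction hypothesis, we have to show that $\Box B\in\Gamma_\alpha$ if and only if there is an open set $U\ni\alpha$ with $B\in\Gamma_\beta$ for all $\beta\in U\setminus\{\alpha\}$.

Suppose that $\Box B\in\Gamma_\alpha$. Put $C=B\wedge\Box B$ and $U=\{\alpha\}\cup N(\alpha,C)$. For every $\beta\in U$, we have $\Box B\in\Gamma_\beta$, hence $\Box C\in\Gamma_\beta$ by (\ref{modal}). Also $N(\beta,C)\subseteq U$, because $\beta\leqslant\alpha$. So $U$ is open, and $B\in\Gamma_\beta$ for all $\beta\in U\setminus\{\alpha\}$.

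Conversely, given such a set $U$, take $C$ with $\Box C\in\Gamma_\alpha$ and $N(\alpha,C)\subseteq U$. For every $\beta<\alpha$, if $C\in\Gamma_\beta$, then $B\in\Gamma_\beta$; that is, $(C\to B)\in\Gamma_\beta$. By (a), we get $\Box(C\to B)\in\Gamma_\alpha$, and axiom (ii) gives $\Box B\in\Gamma_\alpha$.
\end{proof}

\begin{thm}[Razumnyi and Shamkanov \cite{RS}]\label{completeness}
In any signature, the formulas provable in $\QGL_\infty$ are exactly the valid formulas.
\end{thm}
\begin{proof}
One inclusion is Proposition \ref{soundness}. For the other, let $A$ be valid. We may shrink the signature to the finitely many symbols of $A$. Indeed, a model of the smaller signature expands to one of the larger without affecting the truth of $A$, and an $\infty$-proof in the smaller signature is also one in the larger.

Take the sequence from Proposition \ref{sequence} and the model that Proposition \ref{model} builds from it. Since $A$ is valid, (\ref{truth}) shows that $A\in\Gamma_\alpha$ for all $\alpha<\theta$. By (b), we have $\QGL_\infty\vdash A$.
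\end{proof}

Razumnyi and Shamkanov ask whether $\QGL_\infty$ is also strongly globally complete \cite[\S6]{RS}. For countable signatures, with global consequence understood as in the propositional case \cite{Sh20}, the proof above gives a positive answer.

\begin{thm}[strong global completeness]\label{global}
Let the signature be countable. For any set of formulas $\Sigma$ and any formula $A$, the following are equivalent:
\begin{itemize}
\item[\textup{(1)}] $A$ has an $\infty$-derivation whose leaves are axioms or members of $\Sigma$;
\item[\textup{(2)}] in every model in which all members of $\Sigma$ hold at all worlds, $A$ holds at all worlds.
\end{itemize}
\end{thm}
\begin{proof}
The proof of Proposition \ref{soundness} shows that (1) implies (2), since all it uses about the leaves is that they hold at every world.

For the converse, replace $\Th(\Box T)$ by $\Th(\Sigma\cup\Box T)$ in Lemma \ref{graft} and in the proof of Proposition \ref{sequence}, treating members of $\Sigma$ as axioms when grafting. We obtain a sequence of Henkin sets satisfying (a) such that every formula common to all of them has an $\infty$-derivation as in (1). Each $\Gamma_\alpha$ includes a theory containing $\Sigma$, so it contains the universal closures of all members of $\Sigma$. By (\ref{truth}), all members of $\Sigma$ hold at all worlds of the model from Proposition \ref{model}. Now (2) and (\ref{truth}) give $A\in\Gamma_\alpha$ for all $\alpha<\theta$, and (1) follows.
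\end{proof}

\section{Conclusion}
\label{s5}

For a countable signature, the construction gives a single model, with countably many worlds and a countable domain, that refutes every formula unprovable in $\QGL_\infty$. We note two directions for further work.

First, Theorem \ref{completeness} holds for all signatures, but we have proved Theorem \ref{global} only for countable ones. The restriction comes from Lemma \ref{henkin}, where the variables must provide witnesses for all formulas.

Second, the worlds of our model form a countable ordinal, but the topology depends on the chosen Henkin sets. It would be interesting to know which fixed spaces, such as ordinals with the interval topology, already suffice for completeness.

\end{document}
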